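\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\OO{{\mathcal O}}
\def\U{{\mathcal U}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Pointwise asymptotics for the PME in unbounded domains]{Pointwise asymptotics for the porous medium equation in general unbounded domains. Eventual comparison and the near field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative, compactly supported solutions of the porous medium equation with zero Dirichlet data in a smooth unbounded domain of arbitrary shape. Every positive harmonic function vanishing on the boundary gives a conserved moment. We prove that these moments are the only obstruction to comparison: if all the moments of one solution are strictly smaller than those of another, then, after a shift in time, the first eventually lies below the second at every point. We deduce that solutions with equal moments have the same large time behavior in the uniform norm, and asymptotically the same free boundary. Results of this kind were known only for special geometries. For domains which are conical at infinity we find the outer and the inner behavior, with exact rates and constants. There is a critical aperture, at which the inner behavior has a logarithmic correction and stops depending on the initial data.
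\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a connected, unbounded open set. Nothing is assumed about its shape at infinity. We want to know what determines the large time behavior of the weak solution to
\begin{equation}\label{P}\tag{P}
\partial_tu=\Delta u^m\quad\text{in }\Omega\times\R_+,\qquad u=0\quad\text{on }\partial\Omega\times\R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\Omega,
\end{equation}
where $m>1$. We look for an answer that is valid in all spatial scales, from compact sets to the free boundary. For the basic theory of~\eqref{P} we refer to~\cite{V}.

\medskip

\noindent\emph{Notation. } We set $\sigma=1/(m-1)$. Let $\Gamma$ be the set, possibly empty, of points of $\partial\Omega$ near which $\Omega$ is the epigraph of a $C^{1,\theta}$ function, $\theta>0$, and let $X=\Omega\cup\Gamma$. We call $\Omega$ \emph{smooth} if $\Gamma=\partial\Omega$. No uniformity is required. An initial datum is \emph{admissible} if it is nonnegative, nontrivial and bounded, and vanishes outside a compact subset of $X$. In a smooth domain, nontrivial nonnegative integrable data with bounded support become admissible at once.

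\medskip

\noindent\textsc{The conservation laws. } Let $\PP$ be the set of functions $\phi\in C(X)$ such that
\begin{equation}\label{S}\tag{S}
\Delta\phi=0\quad\text{and}\quad\phi>0\quad\text{in }\Omega,\qquad\phi=0\quad\text{on }\Gamma.
\end{equation}
If $\Omega$ is smooth, each $\phi\in\PP$ yields an invariant of the evolution (see~\cite{K,BQV,GG1} and Section~\ref{sect:dual}),
\begin{equation}\label{eq:conservation}
\int_\Omega u(\cdot,t)\phi=\int_\Omega u_0\phi\quad\text{for all }t>0.
\end{equation}
We call these numbers the \emph{moments} of $u$. The set $\PP$ is a single ray for an exterior domain with $N\ge2$, has two extremal rays for a tube, and has infinitely many for a slab in $\R^3$.

\medskip

\noindent\textsc{The problem in special geometries. } When $\Omega=\R^N$, Friedman and Kamin~\cite{FK} proved uniform convergence to the point-source solution with the same mass. On the half-line and in the half-space the limit is a dipole solution~\cite{KV,HV}. Exterior domains were treated in~\cite{BQV} for $N\ge3$, and in~\cite{GG1}, where logarithmic corrections were found for $N=2$. On the half-line and outside a planar hole the solution decays faster on compact sets than in the far field. Its behavior there was obtained by Cort\'azar, Quir\'os and Wolanski~\cite{CQW1,CQW2}, whose work is our starting point. Tubes and slabs are studied in~\cite{Vt,GG2}. For planar sectors and slender domains there is a formal and numerical analysis by Bowen, King and Witelski~\cite{BKW}.

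These works rest on special solutions or barriers adapted to the geometry, and the conservation laws serve to fix the free parameters. This leaves open whether the moments determine the asymptotic behavior in a domain with no symmetry and no special solutions.

\medskip

\noindent\textsc{General domains: Eventual comparison. } Our main result shows that they do.

\begin{teo}\label{thm:main}
Let $\Omega\subset\R^N$ be a connected, unbounded open set, and let $u$, $v$ be solutions to~\eqref{P} with admissible data. If
\[
\int_\Omega v_0\phi<\int_\Omega u_0\phi\quad\text{for every }\phi\in\PP,
\]
then there are $S,T>0$ such that
\begin{equation}\label{eq:main}
v(x,t+S)\le u(x,t)\quad\text{for all }x\in\Omega,\ t\ge T.
\end{equation}
\end{teo}

The hypothesis is sharp for smooth domains, since~\eqref{eq:main} and~\eqref{eq:conservation} imply $\int v_0\phi\le\int u_0\phi$ for every $\phi\in\PP$. As~\eqref{eq:main} has no error term, it remains informative where the solutions are small, that is, in the near field and at the free boundary. We describe the latter through the arrival time $T_u(x)=\inf\{t>0:u(x,t)>0\}$.

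\begin{teo}\label{thm:equivalence}
Let $\Omega$ be smooth and let $u$, $v$ have admissible data. They have the same moments if and only if for every $\lambda>1$ there is a time $T$ such that
\begin{equation}\label{eq:sandwich}
\lambda^{-1-\sigma}u(x,t/\lambda)\le v(x,t)\le\lambda^{1+\sigma}u(x,\lambda t)\quad\text{for all }x\in\Omega,\ t\ge T.
\end{equation}
In that case,
\begin{equation}\label{eq:uniform}
\lim_{t\to\infty}\frac{\|u(\cdot,t)-v(\cdot,t)\|_{L^\infty(\Omega)}}{\|u(\cdot,t)\|_{L^\infty(\Omega)}}=0,\qquad\lim_{|x|\to\infty,\ x\in\Omega}\frac{T_v(x)}{T_u(x)}=1.
\end{equation}
If moreover $\Omega$ has a Green function, then $\int_t^\infty v^m(x,s)\,ds\big/\int_t^\infty u^m(x,s)\,ds\to1$ as $t\to\infty$, uniformly in $x\in\Omega$.
\end{teo}

\begin{coro}
Let $\Omega$ be smooth and let $\PP$ consist of the multiples of a function $\phi$. Fix a solution $\U$ with admissible data and $\int\U\phi=1$. Then every solution $u$ with admissible data satisfies~\eqref{eq:sandwich} and~\eqref{eq:uniform} with
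\[
v(x,t)=M\,\U(x,M^{m-1}t),\qquad M=\int_\Omega u_0\phi.
\]
\end{coro}

This applies, for instance, to every smooth epigraph of a Lipschitz function, and to every planar domain bounded by one smooth curve going to infinity at both ends, however it winds.

\medskip

\noindent\textsc{General domains: Inner behavior. } In~\cite{BQV,CQW1,CQW2} the profile on compact sets is $\phi^{1/m}$. In general there is exactly one other possibility.

\begin{teo}\label{thm:dichotomy}
Let $\Omega$ be smooth and let $\PP$ consist of the multiples of a function $\phi$. Let $u$ have admissible data, and let $x_0\in\Omega$.

\noindent{\rm(i)} If the problem
\begin{equation}\label{eq:giant}
-\Delta F^m=\sigma F\quad\text{and}\quad F>0\quad\text{in }\Omega,\qquad F=0\quad\text{on }\partial\Omega,
\end{equation}
has a solution, then it has a minimal one, $F$, and $t^\sigma u\to F$ uniformly on compact subsets of $\Omega$.

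\noindent{\rm(ii)} Otherwise $t^\sigma u\to\infty$ in $\Omega$, and $u^m(x,t)/u^m(x_0,t)\to\phi(x)/\phi(x_0)$, uniformly on compact subsets of $\Omega$, as $t\to\infty$ outside a set of logarithmic density zero.
\end{teo}

We do not know whether the exceptional set can always be taken empty. It can for the class of domains that we consider next.

\medskip

\noindent\textsc{Conical domains: Outer behavior. } Let $N\ge2$, let $\Sigma\subset\mathbb S^{N-1}$ be a $C^\infty$ domain with nonempty boundary, and let $\C=\{r\omega:r>0,\ \omega\in\Sigma\}$. We say that $\Omega$ is \emph{conical} if it is smooth and coincides with $\C$ outside a ball $\overline B_{R_0}$, $R_0\ge1$. It may have holes. Let $\psi>0$ be the first Dirichlet eigenfunction of $\Sigma$, with $\int_\Sigma\psi^2=1$ and eigenvalue $\gamma(\gamma+N-2)$, $\gamma>0$. We put
\[
\kappa=2\gamma+N-2,\quad h=r^\gamma\psi,\quad h^*=r^{-\kappa}h,\quad\beta=\frac1{(N+\gamma)(m-1)+2},\quad\alpha=(N+\gamma)\beta.
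\]
In a conical domain $\PP$ consists of the multiples of a function $\phi$ with $\phi/h\to1$ at infinity.

\begin{teo}\label{thm:outer}
For each $M>0$ there is a unique solution in $\C$, with zero boundary data, of the form $\D_M(x,t)=t^{-\alpha}D_M(x/t^\beta)$ with $D_M\ge0$ bounded, of bounded support, and $\int_\C D_Mh=M$. If $\Omega$ is conical, $u_0$ is admissible and $M=\int_\Omega u_0\phi$, then, extending all functions by zero,
\[
\lim_{t\to\infty}t^\alpha\|u(\cdot,t)-\D_M(\cdot,t)\|_{L^\infty(\R^N)}=0,
\]
and $t^{-\beta}\supp u(\cdot,t)\to\supp D_M$ in the Hausdorff distance.
\end{teo}

\noindent\textsc{Conical domains: Inner behavior. } The near field depends on the position of $\gamma$ with respect to $\gamma_*=2m/(m-1)$. For planar sectors the critical angle is $\pi(m-1)/(2m)$.

\begin{teo}\label{thm:inner}
Let $\Omega$ be conical, $u_0$ admissible and $M=\int_\Omega u_0\phi$. As $t\to\infty$, uniformly on compact subsets of $\Omega$,
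\begin{align}
t^{\frac{1+\beta\kappa}m}u(x,t)&\to\Big(\beta\int_\C D_Mh^*\Big)^{\frac1m}\phi(x)^{\frac1m}&&\text{if }\gamma<\gamma_*,\label{eq:wide}\\
\Big(\frac t{\log t}\Big)^{\frac1{m-1}}u(x,t)&\to\bigg(\frac{\int_\Sigma\psi^{1+\frac1m}}{m(m-1)\kappa^2}\bigg)^{\frac1{m-1}}\phi(x)^{\frac1m}&&\text{if }\gamma=\gamma_*,\label{eq:critical}\\
t^{\frac1{m-1}}u(x,t)&\to F(x)&&\text{if }\gamma>\gamma_*,\label{eq:narrow}
\end{align}
where $F$ is the minimal solution to~\eqref{eq:giant}.
\end{teo}

Thus the near field remembers the data only in wide cones. In the critical case of~\cite{GG1,CQW2} there are logarithms in all scales, while here they are absent from the far field. A related transition occurs in inhomogeneous media when the density decays like $|x|^{-2}$; see~\cite{KRV,NR}.

\medskip

\noindent\textsc{The method. } The inequality between the moments allows us to increase $v_0$ until $u_0-v_0$ is the Laplacian of a compactly supported function. This is a form of the classical duality between balayage and positive harmonic functions. The potential of one solution is then trapped between two time translates of the potential of the other, and the monotonicity of B\'enilan and Crandall~\cite{BC} turns this into a pointwise inequality. The comparison of time-shifted potentials goes back to Pierre's uniqueness theorem~\cite{P}. Monotonicity in time was used to pass from potentials to pointwise bounds by Bonforte and V\'azquez~\cite{BV}. For~\eqref{eq:uniform} we also need a modulus of continuity in time which does not depend on the domain; see Proposition~\ref{prop:modulus}.

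\medskip

\noindent\textsc{Organization of the paper. } Section~\ref{sect:dual} contains two comparison principles for potentials, and Section~\ref{sect:stationary} the results that we need on~\eqref{S}. Theorem~\ref{thm:main} is proved in Section~\ref{sect:comparison}, and Theorems~\ref{thm:equivalence} and~\ref{thm:dichotomy} in Section~\ref{sect:general}. The last three sections deal with conical domains.

\medskip

\noindent\emph{Notations. } We write $u(t)=u(\cdot,t)$, $U=t^\sigma u$, $V=t^\sigma v$ and $W_u(t)=\int_0^tu^m(s)\,ds$. The Green function of the domain and the associated operator are both denoted by $G$. Observe that $m\sigma=\sigma+1$ and $\gamma_*=2\sigma+2$.

\section{The dual problem}\label{sect:dual}

In this section no regularity is asked of $\Omega$, and the data are nonnegative, bounded and of bounded support. We recall some standard facts; see~\cite{V}. The solution is the limit in $L^1(\Omega)$, locally uniformly in time, of the implicit scheme
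\begin{equation}\label{eq:scheme}
u_k-d\,\Delta u_k^m=u_{k-1},\qquad u_k^m\in H^1_0(\Omega),\quad0\le u_k\le\|u_0\|_\infty,
\end{equation}
as the step $d$ goes to zero. It satisfies $u^m\in L^2(0,T;H^1_0(\Omega))$ for all $T$. The flow is an $L^1$ contraction, and is monotone with respect to the data and the domain. Uniformly bounded solutions are equicontinuous on compact subsets of $\Omega\times\R_+$. By comparison with point-source solutions, the support of $u$ is bounded in bounded time intervals, and $\|u(t)\|_\infty\searrow0$. Comparison with the solution $\big(2c|y-x|^2/(2t_2-t_1-t)\big)^\sigma$, where $c=c(m,N)$, gives a local version of finite propagation:
\begin{equation}\label{eq:propagation}
u(t_1)=0\text{ in }B_\varrho(x),\quad u^{m-1}\le\frac{c\varrho^2}{t_2-t_1}\text{ in }B_\varrho(x)\times[t_1,t_2]\quad\Longrightarrow\quad u(x,t_2)=0.
\end{equation}

The solution with data $\lambda u_0$ is $\lambda u(x,\lambda^{m-1}t)=t^{-\sigma}U(x,\lambda^{m-1}t)$. Hence~\cite{BC},
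\begin{equation}\label{eq:BC}
U(x,t)\text{ is nondecreasing in }t.
\end{equation}
Integration of the equation in time gives
\begin{equation}\label{eq:W}
W_u(t)\in H^1_0(\Omega),\qquad-\Delta W_u(t)=u_0-u(t).
\end{equation}
Since $W_u(t)$ has bounded support, $W_u(t)=Gu_0-Gu(t)$ when $\Omega$ has a Green function.

Let $\phi\in C(\overline\Omega)$ be positive and harmonic in $\Omega$ and vanish on the whole of $\partial\Omega$. Caccioppoli's inequality for $(\phi-\ep)_+$ shows that $\eta\phi\in H^1_0(\Omega)$ for all $\eta\in C_c^\infty(\R^N)$. Testing~\eqref{eq:W} with $\eta\phi$, where $\eta=1$ in a large ball, we get~\eqref{eq:conservation}.

\begin{lema}\label{lem:dual}
Let $z\in H^1_0(\Omega)$ satisfy $-\Delta z=u_0-v_0$. If $z\ge0$, then $W_u(t)\le W_v(t)+z$ for all $t>0$.
\end{lema}
\begin{proof}
With the notation of~\eqref{eq:scheme}, let $z_k=z-d\sum_{i=1}^k(u_i^m-v_i^m)$. Then $z_k\in H^1_0(\Omega)$ and $-\Delta z_k=u_k-v_k$. Assume that $z_{k-1}\ge0$. Where $z_k<0$ we have $d(u_k^m-v_k^m)=z_{k-1}-z_k>0$. Testing with $(z_k)_-=\max(-z_k,0)$ we obtain
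\[
-\int|\nabla(z_k)_-|^2=\int(u_k-v_k)(z_k)_-\ge0.
\]
Thus $z_k\ge0$ for all $k$, and we let $d\to0$.
\end{proof}

The next variant will be needed only for the critical aperture.

\begin{lema}\label{lem:dual.sub}
Assume that $Gu_0$ is bounded. Let $y\in H^1_0(\Omega)$ be nonnegative, bounded and of bounded support, with $-\Delta y\le\sigma y^{1/m}$. If $y\le\sigma t_0^\sigma Gu_0$ for some $t_0>0$, then $y\le\sigma(t+t_0)^\sigma Gu(t)$ for all $t>0$.
\end{lema}
\begin{proof}
The function $a(t)=\sigma^{-1}(t+t_0)^{-\sigma}$ solves $a'=-(\sigma a)^m$. Define $a_k>0$ by $a_0=a(0)$ and $a_k+d(\sigma a_k)^m=a_{k-1}$. Let $w_k=Gu_0-d\sum_{i=1}^ku_i^m$, so that $-\Delta w_k=u_k$. Assume that $a_{k-1}y\le w_{k-1}$. Where $a_ky>w_k$ we have
\[
du_k^m=w_{k-1}-w_k>(a_{k-1}-a_k)y=d(\sigma a_k)^my,
\]
that is, $u_k>\sigma a_ky^{1/m}$. Since $Gu_0\ge0$ has a finite Dirichlet integral, $(a_ky-w_k)_+\in H^1_0(\Omega)$. Testing the inequality $-\Delta(a_ky-w_k)\le\sigma a_ky^{1/m}-u_k$ with this function gives $a_ky\le w_k$. We let $d\to0$.
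\end{proof}

\section{The stationary problem}\label{sect:stationary}

By rounding corners, we choose bounded connected $C^{1,\theta}$ domains $\OO_1\subset\OO_2\subset\dots\subset\Omega$, with $\overline\OO_j\subset X$, such that every compact subset of $X$ lies in the interior, relative to $X$, of some $\overline\OO_j$. We fix $x_0\in\OO_1$.

We will use two classical facts; see~\cite{CFMS,GT,W}.

\smallskip
\noindent(H1) Let $\varphi_j\ge0$ be harmonic in $\OO_j$, vanish continuously on $\Gamma\cap\overline\OO_j$, and satisfy $\varphi_j(x_0)=1$. Then a subsequence converges, uniformly on compact subsets of $X$, to an element of $\PP$. This follows from Harnack's inequality, Carleson's estimate and boundary regularity.

\smallskip
\noindent(H2) If $f\ge0$ is bounded and nontrivial in $\OO_j$, its Green potential $G_{\OO_j}f$ is comparable to the distance to $\partial\OO_j$. This follows from Hopf's lemma and the $C^1$ estimates up to the boundary.

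\smallskip
The following decomposition is the step in which the moments are used.

\begin{prop}\label{prop:decomposition}
Let $f$ be bounded, with compact support in $X$, and $\int f\phi>0$ for all $\phi\in\PP$. There are bounded functions $e$ and $z$, with compact support in $X$, such that
\[
f=e-\Delta z\quad\text{in }\Omega,\qquad e\ge0,\qquad z\in H^1_0(\Omega).
\]
\end{prop}
\begin{proof}
There is an index $j$ such that $\supp f\subset\overline\OO_j$ and
\begin{equation}\label{eq:local.moments}
\int f\varphi\ge0\quad\text{for all }\varphi\in C(\overline\OO_j)\text{ with }\varphi\ge0,\ \Delta\varphi=0\text{ in }\OO_j,\ \varphi=0\text{ on }\Gamma\cap\overline\OO_j.
\end{equation}
Otherwise, (H1) would produce $\phi\in\PP$ with $\int f\phi\le0$.

Take $\eta\in C_c^\infty(\R^N)$, $0\le\eta\le1$, such that $\eta=1$ in $\overline\OO_j$ and $K=\supp\eta\cap\overline\Omega\subset X$. Let $\OO$ be a member of the exhaustion such that $K$ lies in the relative interior of $\overline\OO$. For $\ep>0$, let $z_\ep\in H^1_0(\OO)$ solve
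\[
-\Delta z_\ep+b_\ep z_\ep=f\quad\text{in }\OO,\qquad b_\ep=\frac A{\eta+\ep}\,\mathbf1_{\OO\setminus\OO_j},\quad A=\|\Delta\eta\|_\infty.
\]
Then $|z_\ep|\le L:=\|G_\OO|f|\|_\infty$, and $z_\ep$ is bounded in $H^1_0(\OO)$. We claim that
\begin{equation}\label{eq:z.ep}
0\le z_\ep\le L(\eta+\ep)\quad\text{in }\OO\setminus\OO_j.
\end{equation}
Let $g\ge0$ be bounded and vanish in $\OO_j$, and let $\varphi\in H^1_0(\OO)$ solve $-\Delta\varphi+b_\ep\varphi=g$. This function is allowed in~\eqref{eq:local.moments}. Hence $\int z_\ep g=\int f\varphi\ge0$, which proves the lower bound. Next, $\bar z=L(\eta+\ep)$ is above $z_\ep$ in $\OO_j$, while in $\OO\setminus\OO_j$ it satisfies $-\Delta\bar z+b_\ep\bar z=L(A-\Delta\eta)\ge0=f$. Testing with $(z_\ep-\bar z)_+$ gives the upper bound.

By~\eqref{eq:z.ep}, $0\le b_\ep z_\ep\le AL$. Along a sequence $\ep\to0$ we have $z_\ep\rightharpoonup z$ in $H^1_0(\OO)$ and $b_\ep z_\ep\rightharpoonup e\ge0$ weakly-$*$ in $L^\infty(\OO)$, and $f=e-\Delta z$ in $\OO$. Again by~\eqref{eq:z.ep}, $z$ vanishes in $\OO\setminus K$, and then so does $e$. The extensions by zero satisfy the equation in the open sets $\OO$ and $\Omega\setminus K$, which cover $\Omega$.
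\end{proof}

We now collect the linear estimates for conical domains. Let $\rho=\max(|x|,R_0)$, and let $\chi$ be a smooth radial cut-off function which vanishes near $\overline B_{R_0}$ and equals one outside $B_{2R_0}$.

\begin{prop}\label{prop:cones}
{\rm(a)} For the cone $\C$, the elements of $\PP$ are the nontrivial nonnegative combinations of $h$ and $h^*$. If $f\ge0$ is bounded and has compact support in $\C$, then $Gf\le Ch^*$.

\noindent{\rm(b)} For a conical domain, $\PP$ consists of the multiples of a function $\phi$ such that $|\phi-\chi h|\le C\rho^{-\kappa}\phi$. If $f$ is admissible, then $Gf$ is comparable to $\rho^{-\kappa}\phi$ in $\Omega$. Moreover,
\begin{equation}\label{eq:Green}
G(x,y)=\kappa^{-1}\phi(x)h^*(y)(1+o(1))\quad\text{as }|y|\to\infty,
\end{equation}
uniformly for $x$ in compact subsets of $\Omega$.
\end{prop}
\begin{proof}
Let $\psi_i$ be the Dirichlet eigenfunctions of $\Sigma$, with exponents $\gamma=\gamma_1<\gamma_2\le\dots$ A harmonic function vanishing on the lateral boundary has Fourier coefficients $c_i(r)=a_ir^{\gamma_i}+b_ir^{2-N-\gamma_i}$. If it is positive, then $|c_i|\le C_ic_1$, because $|\psi_i|\le C_i\psi$. Letting $r\to\infty$ we get $a_i=0$ for $i\ge2$. In $\C$ we may also let $r\to0$, and get $b_i=0$ for $i\ge2$. The bound for $Gf$ in (a) holds on $\supp f$, and hence everywhere by the maximum principle.

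Let $\Omega$ be conical and $f$ admissible. The complement of $\Omega$ contains a ball, so $Gf$ is bounded. It is comparable to $h^*$ on a large sphere, by Hopf's lemma and boundary regularity, and hence outside it, by the maximum principle. Therefore $\phi=\chi h+G(\Delta(\chi h))$ is harmonic, vanishes on $\partial\Omega$ and equals $h+O(h^*)$ at infinity. It is positive by the maximum principle. In bounded sets both $\phi$ and $Gf$ are comparable to the distance to $\partial\Omega$. This gives the estimates for $Gf$ and $\phi-\chi h$. Any other element of $\PP$ differs from $a_1\phi$ by a harmonic function that vanishes on $\partial\Omega$ and at infinity, so it equals $a_1\phi$.

Finally, the same expansion and boundary estimates in dyadic shells give $G(x,y)=h^*(y)\big(c(x)+O(|y|^{\gamma-\gamma_2})\big)$, together with the corresponding bound for the gradient of the remainder. Green's identity in $\Omega\cap B_r$ then yields
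\[
\phi(x)=\lim_{r\to\infty}\int_{\Omega\cap\partial B_r}\big(G(x,\cdot)\partial_r\phi-\phi\,\partial_rG(x,\cdot)\big)=\kappa c(x).\qedhere
\]
\end{proof}

\section{Comparison for large times}\label{sect:comparison}

We first show that a compactly supported difference of potentials is absorbed by a fixed shift in time.

\begin{lema}\label{lem:shift}
Let $u_0$, $v_0$ be admissible and $u_0-v_0=-\Delta z$, where $z\in H^1_0(\Omega)$ has compact support in $X$. There is $s>0$ such that
\begin{equation}\label{eq:windows}
\int_a^bv^m(x,t)\,dt\le\int_{a-s}^{b+s}u^m(x,t)\,dt\quad\text{for all }x\in\Omega,\ s<a<b.
\end{equation}
\end{lema}
\begin{proof}
Let $\OO$ be a member of the exhaustion such that the supports of $z$ and $v_0$ lie in the relative interior of $\overline\OO$. The function $y=W_u(s)-z\in H^1_0(\Omega)$ satisfies $-\Delta y=v_0-u(s)$. It is nonnegative in $\Omega\setminus\OO$ and on $\partial\OO$. Hence,
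\begin{equation}\label{eq:positivity}
y\ge G_\OO v_0-\|u(s)\|_\infty G_\OO1\quad\text{in }\OO.
\end{equation}
By (H2), and since $\|u(s)\|_\infty\to0$, the right-hand side is positive for all large $s$. Thus $y\ge0$ in $\Omega$. Lemma~\ref{lem:dual}, applied to the solutions $v$ and $u(\cdot+s)$, gives
\[
W_v(t)\le W_u(t+s)-W_u(s)+y=W_u(t+s)-z.
\]
Exchanging the roles of $u$ and $v$, and enlarging $s$ if necessary, we also get $W_u(t)\le W_v(t+s)+z$. Therefore,
\[
W_u(t-s)\le W_v(t)+z\le W_u(t+s)\quad\text{for }t>s.
\]
We use the upper bound at $t=b$ and the lower bound at $t=a$, and subtract.
\end{proof}

\noindent\emph{Remark. } Taking $v=u$ and $z=0$ in~\eqref{eq:positivity} we see that $T_u(x)<\infty$ for all $x\in\Omega$. By~\eqref{eq:BC}, $u(x,t)>0$ for $t>T_u(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (H1), the set $\{\phi\in\PP:\phi(x_0)=1\}$ is compact. Hence there is $\lambda>1$ such that $f=\lambda^{-3\sigma}u_0-v_0$ satisfies $\int f\phi>0$ for all $\phi\in\PP$. We write $f=e-\Delta z$ as in Proposition~\ref{prop:decomposition}.

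Let $\tilde u(t)=t^{-\sigma}U(t/\lambda^3)$ be the solution with data $\lambda^{-3\sigma}u_0$, and let $\tilde v\ge v$ be the solution with data $v_0+e$. Since $\tilde u_0-\tilde v_0=-\Delta z$, Lemma~\ref{lem:shift} applies to this pair. We take $a=t$ and $b=\lambda t$ in~\eqref{eq:windows}, with $t>s$ so large that $\lambda t+s\le\lambda^2t$. Using~\eqref{eq:BC} on both sides we obtain
\[
V^m(x,t)\int_t^{\lambda t}\frac{d\tau}{\tau^{\sigma+1}}\le\int_t^{\lambda t}\tilde v^m(x,\tau)\,d\tau\le\int_{t-s}^{\lambda t+s}\tilde u^m(x,\tau)\,d\tau\le U^m(x,t/\lambda)\int_{t-s}^{\lambda t+s}\frac{d\tau}{\tau^{\sigma+1}}.
\]
The quotient of the last integral by the first is $1+O(1/t)$, and does not depend on $x$. So there is $K>0$ such that $V(t)\le(1+K/t)U(t/\lambda)$ in $\Omega$ for all large $t$.

Fix $S>K/\sigma$. For large $t$ we have $t+S\le\lambda t$, and hence
\[
v(x,t+S)\le\Big(1+\frac Kt\Big)(t+S)^{-\sigma}U(x,t)=\Big(1+\frac Kt\Big)\Big(1+\frac St\Big)^{-\sigma}u(x,t)\le u(x,t)
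\]
for all $x\in\Omega$.
\end{proof}

\section{Outer and inner behavior for general domains}\label{sect:general}

To get uniform convergence from~\eqref{eq:sandwich} we have to control the effect of a small relative change of time. Boundary regularity estimates are of no use here, since a smooth domain may be arbitrarily rough at the scale of the solution.

In the variable $\tau=\log t$ the function $U$ satisfies
\begin{equation}\label{eq:U}
\partial_\tau U=\Delta P+\sigma U,\qquad P=U^m,\qquad\partial_\tau U\ge0.
\end{equation}

\begin{prop}\label{prop:modulus}
There is a constant $C=C(m,N)$, independent of $\Omega$, such that
\[
0\le U^m(x,\mathrm e^\ep t)-U^m(x,\mathrm e^{-\ep}t)\le C|\log\ep|^{-\frac2{N+2}}\|U(t)\|_\infty^m
\]
for all $x\in\Omega$, $t>0$ and $0<\ep\le1/3$.
\end{prop}
\begin{proof}
After rescaling $u$, $x$ and $t$, which only changes the domain, we may assume that $t=1$ and $\|U(1)\|_\infty=\mathrm e^{-\sigma}$. We pass to the variable $\tau$. Then $0\le U\le1$ for $\tau\le1$.

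All functions are extended by zero. If $0\le f\in H^1_0(\Omega)$ and $\Delta f=g\in L^2(\Omega)$, then $\Delta f\ge g\mathbf1_{\{f>0\}}$ in $\R^N$, as one sees by multiplying the test function by $\min(kf,1)$ and letting $k\to\infty$. Thus~\eqref{eq:U} gives, for $\tau_1<\tau_2\le1$,
\begin{equation}\label{eq:subcaloric}
\Delta\int_{\tau_1}^{\tau_2}P\,d\tau\ge\frac{P(\tau_2)-P(\tau_1)}m-\sigma(\tau_2-\tau_1)\quad\text{in }\R^N.
\end{equation}
Fix $x\in\Omega$. Let $H_s$ be the heat kernel of $\R^N$, and let $B(s,\tau)=(H_s*P(\tau))(x)+\sigma s$. We have $|\partial_sB|\le\sigma+C/s$. By~\eqref{eq:subcaloric}, $B$ is locally Lipschitz for $s>0$, and $0\le\partial_\tau B\le m\,\partial_sB$. Hence $b(s)=B(s,0)$ is nondecreasing, and for $0<\delta\le1/3$,
\begin{equation}\label{eq:B}
B(4m\delta,2\delta)-B(4m\delta,-2\delta)\le b(6m\delta)-b(2m\delta).
\end{equation}

Let $Q=\delta^{-1}\big(\int_\delta^{2\delta}P\,d\tau-\int_{-2\delta}^{-\delta}P\,d\tau\big)\in H^1_0(\Omega)$. By monotonicity,
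\[
0\le P(\delta)-P(-\delta)\le Q\le P(2\delta)-P(-2\delta).
\]
By~\eqref{eq:U}, $\Delta Q\ge-(1+\sigma)/\delta$ in $\Omega$, and hence in $\R^N$. Therefore $Q(x)\le(H_s*Q)(x)+(1+\sigma)s/\delta$. For $s\le\delta$ we have $H_s\le(4m\delta/s)^{N/2}H_{4m\delta}$, so that~\eqref{eq:B} yields
\[
P(x,\delta)-P(x,-\delta)\le\Big(\frac{4m\delta}s\Big)^{\frac N2}\big(b(6m\delta)-b(2m\delta)\big)+\frac{(1+\sigma)s}\delta.
\]
Let $n\ge1$ be the largest integer with $3^{-n}\ge\ep$. Since $0\le b\le1+2m\sigma$ in $(0,2m]$, one of the values $\delta=3^{-1},\dots,3^{-n}$ satisfies $b(6m\delta)-b(2m\delta)\le C/n$. With this $\delta$ and $s=\delta n^{-2/(N+2)}$ we get
\[
P(x,\ep)-P(x,-\ep)\le P(x,\delta)-P(x,-\delta)\le Cn^{-\frac2{N+2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
If~\eqref{eq:sandwich} holds for all $\lambda>1$, the moments agree by~\eqref{eq:conservation}. Conversely, if they agree, we apply Theorem~\ref{thm:main} to $v$ and the solution with data $\lambda^\sigma u_0$. We get $v(t+S)\le t^{-\sigma}U(\lambda t)$ for large $t$, and then $V(t)\le\lambda U(\lambda t)$ for large $t$, by~\eqref{eq:BC}. By symmetry,
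\[
\lambda^{-1}U(t/\lambda)\le V(t)\le\lambda U(\lambda t)\quad\text{in }\Omega,\text{ for all large }t.
\]
This is~\eqref{eq:sandwich}. The function $U(t)$ lies between the same bounds. Hence,
\[
|U(t)-V(t)|^m\le|U^m(t)-V^m(t)|\le\lambda^mU^m(\lambda t)-\lambda^{-m}U^m(t/\lambda).
\]
By Proposition~\ref{prop:modulus}, the right-hand side is at most $\omega(\lambda)\|U(t)\|_\infty^m$, with $\omega(\lambda)\to0$ as $\lambda\to1$. This proves the first limit in~\eqref{eq:uniform}.

By finite propagation, the arrival times go to infinity with $|x|$. Hence~\eqref{eq:sandwich} gives $\lambda^{-1}\le T_v(x)/T_u(x)\le\lambda$ for large $|x|$.

Finally, if there is a Green function, $0<\int_t^\infty u^m\le Gu_0$. By~\eqref{eq:sandwich}, $\int_t^\infty v^m\le\lambda^{m(1+\sigma)}\int_t^\infty u^m$ for large $t$, and the same holds with $u$ and $v$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
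The limit $\lim_{t\to\infty}U\in(0,\infty]$ does not depend on the data. Indeed, given another solution $v$, Theorem~\ref{thm:main} gives $v(t+S)\le t^{-\sigma}U(\lambda t)$ for large $t$ if $\lambda$ is large enough.

We use the variable $\tau$, and note that $P\le C\mathrm e^{(\sigma+1)\tau}$. For $0<\delta<1/(\sigma+1)$, let
\[
Y_\delta(x,\tau)=\int_0^\infty\mathrm e^{-s}P(x,\tau+\delta s)\,ds,\qquad\overline U(x,\tau)=\int_0^\infty\mathrm e^{-s}U(x,\tau+\delta s)\,ds.
\]
The function $Y_\delta$ is positive in $\Omega$, vanishes on $\partial\Omega$ and is nondecreasing in $\tau$. We have $U\le\overline U\le Y_\delta^{1/m}$, by Jensen's inequality. By~\eqref{eq:U},
\begin{equation}\label{eq:Y.delta}
\Delta Y_\delta=(\delta^{-1}-\sigma)\overline U-\delta^{-1}U,\qquad\text{so that}\quad|\Delta Y_\delta|\le\delta^{-1}Y_\delta^{1/m}.
\end{equation}
Hence $y=Y_\delta/Y_\delta(x_0,\tau)$ solves $\Delta y=c\,(y+1)$ with a coefficient $|c|\le\delta^{-1}Y_\delta(x_0,\tau)^{\frac1m-1}$, which is bounded for $\tau\ge0$. The estimates behind (H1) hold for such equations. So the family $\{y(\cdot,\tau)\}_{\tau\ge0}$ is relatively compact for the uniform convergence on bounded subsets of $\overline\Omega$.

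Suppose that $U$ stays bounded at some point, which we may take as $x_0$. Then $U$ increases to a finite function $F$, and $Y_\delta\to F^m$ uniformly on bounded sets. By~\eqref{eq:Y.delta}, $F$ solves~\eqref{eq:giant}, and $U\to F$ locally uniformly by Dini's theorem. Conversely, let $\tilde F$ solve~\eqref{eq:giant}. Taking $u_0$ with compact support in $\Omega$ and $t_0$ small, we have $u\le(t+t_0)^{-\sigma}\tilde F$ by comparison. Thus $\lim U\le\tilde F$. This proves (i), and shows that $U\to\infty$ in case (ii).

In case (ii), $c\to0$. Every limit point of $y$ belongs to $\PP$, and so $y\to\phi/\phi(x_0)$ for each fixed $\delta$. It remains to remove the average. By monotonicity,
\[
Y_\delta(\tau-\delta)\le(1-\mathrm e^{-1})P(\tau)+\mathrm e^{-1}Y_\delta(\tau).
\]
Let $d_\delta(\tau)=\log Y_\delta(x_0,\tau)-\log Y_\delta(x_0,\tau-\delta)\ge0$. Then, locally uniformly in $\Omega$,
\[
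0\le1-\frac{P(\tau)}{Y_\delta(\tau)}\le2\Big(1-\frac{Y_\delta(\tau-\delta)}{Y_\delta(\tau)}\Big)\le2d_\delta(\tau)+o(1)\quad\text{as }\tau\to\infty.
\]
Since $Y_\delta\le C_\delta\mathrm e^{(\sigma+1)\tau}$, we have $\limsup_{T\to\infty}T^{-1}\int_0^Td_\delta\le(\sigma+1)\delta$. So the set $\{d_\delta>\sqrt\delta\}$ has upper density at most $(\sigma+1)\sqrt\delta$. Outside it,
\[
\frac{P(x,\tau)}{P(x_0,\tau)}=\frac{\phi(x)}{\phi(x_0)}\big(1+O(\sqrt\delta)+o(1)\big).
\]
A diagonal argument, with $\delta\to0$ and an exhaustion by compact sets, completes the proof.
\end{proof}

\section{Outer behavior for conical domains}\label{sect:outer}

Let $u$ be a solution either in a conical domain, with admissible data, or in $\Omega=\C$, with admissible data compactly supported in the open cone. The potential $Gu(t)$ decreases to a harmonic function below $Gu_0$, hence to zero. Therefore $Gu(t)=\int_t^\infty u^m$. We set
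\[
Y(t)=\sigma t^\sigma Gu(t),\qquad R=t^\beta.
\]
By~\eqref{eq:BC},
\begin{equation}\label{eq:Y}
U^m\le Y\le\sigma t^\sigma Gu_0,\qquad-\Delta Y=\sigma U\le\sigma Y^{1/m}.
\end{equation}
Since $t^\sigma=R^{\gamma_*+N+\gamma-2}$, Proposition~\ref{prop:cones} gives
\begin{equation}\label{eq:Y.far}
Y\le CR^{\gamma_*}h^*(x/R)\quad\text{for }|x|\ge2R_0.
\end{equation}

We will bound $Y$ in $\Omega\cap B_R$ by comparison. Let $y\ge0$ be continuous in the closure of this set, with $-\Delta y\ge\sigma y^{1/m}$. Then
\begin{equation}\label{eq:elliptic.comparison}
Y\le y\text{ on }\Omega\cap\partial B_R,\quad Y\le\Lambda y\text{ in }\Omega\cap B_R\text{ for some }\Lambda\ge1\quad\Longrightarrow\quad Y\le y\text{ in }\Omega\cap B_R.
\end{equation}
Indeed, $Y-\Lambda^{1/m}y$ is subharmonic, so $Y\le\Lambda^{1/m}y$, and we iterate.

\begin{lema}\label{lem:bounds}
For all large $t$ we have $u(t)\le Ct^{-\alpha}$ and $\supp u(t)\subset B_{Ct^\beta}$. If $\Omega$ is conical, $0<b<\gamma$ and $b\le\gamma_*$, then also
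\begin{equation}\label{eq:b}
u(x,t)\le Ct^{-\alpha}(\rho/t^\beta)^{b/m}.
\end{equation}
\end{lema}
\begin{proof}
The function $y=KR^{\gamma_*-2}(2R^2-|x|^2)$ is allowed in~\eqref{eq:elliptic.comparison} if $K$ is large, independently of $R$. Together with~\eqref{eq:Y.far}, this gives $Y\le CR^{\gamma_*}$ in $\Omega$. So $u\le Ct^{-\sigma}R^{2\sigma}=Ct^{-\alpha}$. By~\eqref{eq:propagation}, the support advances at most $Ct^\beta$ between the times $t$ and $2t$, and we sum a geometric series.

Let $\zeta$ solve $-\Delta_\Sigma\zeta-b(b+N-2)\zeta=1$ in $\Sigma$, with $\zeta=1$ on $\partial\Sigma$. Since $b<\gamma$, we have $\zeta\ge1$. For $K_1$ large, the function
\[
q=1+\chi r^b\zeta+K_1G\mathbf1_{\Omega\cap B_{2R_0}}
\]
is comparable to $\rho^b$ and satisfies $-\Delta q\ge c\rho^{b-2}$. For $y=KR^{\gamma_*-b}q$ we get
\[
\frac{-\Delta y}{y^{1/m}}\ge c\big(K(R/\rho)^{\gamma_*-b}\big)^{1-\frac1m}\ge\sigma\quad\text{in }\Omega\cap B_R
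\]
if $K$ is large. By~\eqref{eq:Y.far} and~\eqref{eq:elliptic.comparison}, $Y\le CR^{\gamma_*}(\rho/R)^b$ in $\Omega$, which gives~\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $u^k(x,t)=k^{N+\gamma}u(kx,k^{1/\beta}t)$. In $\C$ this transformation preserves the problem and the moment $\int u_0h$, and multiplies $\int u_0h^*$ by $k^\kappa$.

\smallskip
\noindent\emph{Step 1. Existence. } Let $u$ be a solution in $\C$ as above, with $\int u_0h=M$. By Lemma~\ref{lem:bounds} and interior equicontinuity, any sequence $k\to\infty$ has a subsequence along which $u^k(1)$ converges in $L^1$. The limit $D$ is bounded, has bounded support, and $\int Dh=M$. Let $\D(t)$, $t\ge1$, be the solution with $\D(1)=D$. By contraction, $u^k(t)\to\D(t)$ in $L^1$, uniformly for $t\ge1$.

Let $l\ge1$ and $\lambda>1$. By Proposition~\ref{prop:cones}(a) and Theorem~\ref{thm:main}, $u(t+S)\le\lambda u^l(\lambda^{m-1}t)$ for large $t$. We rescale by $k$, pass to the limit, and then let $\lambda\to1$. This gives $D\le\D^l(1)$. Both functions have the same integral against $h$, so they coincide. Thus $\D(x,t)=t^{-\alpha}D(x/t^\beta)$, and this formula defines a solution for all $t>0$.

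\smallskip
\noindent\emph{Step 2. Uniqueness. } Let $\tilde\D$ be any selfsimilar solution as in the statement, and let $\lambda>1$. Choose an admissible $v_0\le\lambda\tilde\D(1)$, compactly supported in $\C$, with $\int v_0h>M$. For $l$ large, Theorem~\ref{thm:main} applies to $u$ and $v^l$. Hence, for large $t$,
\[
u(t+S)\le v^l(t)\le\lambda\tilde\D(l^{-1/\beta}+\lambda^{m-1}t).
\]
As before we get $D\le\tilde\D(1)$, and then equality. This proves uniqueness, so that $\D_M(t)=M\D_1(M^{m-1}t)$. It also shows that the whole family $u^k(t)$ converges to $\D_M(t)$ in $L^1$, uniformly for $t\ge1/2$.

\smallskip
\noindent\emph{Step 3. Conical domains. } We compare with simpler domains from a late time on, as in~\cite[Section~3]{CQW2}. Let $u$ be a solution in a conical domain. The functions $u^k(1)$ have uniformly bounded supports, and are equicontinuous on compact subsets of $\C$ for large $k$. They are uniformly small near the origin, by~\eqref{eq:b}, and near the rest of $\partial\C$, by~\eqref{eq:Y.far}. Thus any sequence $k\to\infty$ has a subsequence along which $u^k(1)$ converges uniformly in $\R^N$. We call the limit $Z$.

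In $\C_0=\C\setminus\overline B_{R_0}$ the harmonic function $h_0=h-R_0^\kappa h^*$ vanishes on the boundary. The differences $\phi-h$ and $h-h_0$ are bounded in $\C_0$, and $\int u(t)\le Ct^{-\gamma\beta}$. Hence $\int_{\C_0}u(t)h$ and $\int_{\C_0}u(t)h_0$ tend to $M$. In particular, $\int Zh=M$.

Given $\ep>0$, we choose a large time $T$ and an admissible $v_0\le u(T)$, compactly supported in $\C_0$, such that
\[
M-\ep\le\int v_0h_0\le M':=\int v_0h\le M+\ep.
\]
Let $v$ and $\tilde v$ be the solutions with data $v_0$ in $\C_0$ and in $\C$, respectively. Then $v(t)\le\min(u(t+T),\tilde v(t))$, and $\int v(t)h\ge\int v(t)h_0\ge M-\ep$. Rescaling and using Step~2, we find $\int\min(Z,D_{M'})h\ge M-\ep$. Letting $\ep\to0$,
\[
\int\min(Z,D_M)h\ge M=\int Zh=\int D_Mh.
\]
Hence $Z=D_M$, and the uniform convergence follows.

\smallskip
\noindent\emph{Step 4. The support. } By uniform convergence, $\supp D_M$ lies in any given neighborhood of $\supp u^k(1)$ for large $k$. In the other direction, the supports of $\D_M(t)$ increase with $t$, by~\eqref{eq:BC}, so that $0\in\supp D_M$. Given $\ep>0$, Lemma~\ref{lem:bounds} provides $t_1\in(0,1)$ such that $\supp u^k(t_1)\subset B_\ep$ for large $k$. If $\operatorname{dist}(x,\supp D_M)\ge2\ep$, then $u^k(t_1)=0$ in $B_\ep(x)$, and $u^k\to0$ in $B_\ep(x)\times[t_1,1]$, uniformly with respect to $x$. By~\eqref{eq:propagation}, $u^k(x,1)=0$ at all such points if $k$ is large.
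\end{proof}

\section{Inner behavior for conical domains}\label{sect:inner}

If $\gamma>\gamma_*$, we may take $b=\gamma_*$ in~\eqref{eq:b}. This gives $U\le C\rho^{2\sigma}$, and~\eqref{eq:narrow} follows from Theorem~\ref{thm:dichotomy}. In the other two cases we find first the behavior of the potential, and then differentiate it by means of the following lemma.

\begin{lema}\label{lem:tauber}
Let $A(t)>0$ satisfy $A(\lambda t)/A(t)\to\lambda^{-\mu}$ as $t\to\infty$, for all $\lambda>0$. If $Gu(t)/A(t)\to\phi$ uniformly on a compact set, then $tu^m(t)/A(t)\to\mu\phi$ uniformly on that set.
\end{lema}
\begin{proof}
For $\lambda>1$, \eqref{eq:BC} gives
\[
\frac{\sigma\big(Gu(t/\lambda)-Gu(t)\big)}{\lambda^\sigma-1}\le tu^m(t)\le\frac{\sigma\big(Gu(t)-Gu(\lambda t)\big)}{1-\lambda^{-\sigma}}.
\]
We divide by $A(t)$, let $t\to\infty$, and then let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:wide}]
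Since $\gamma<\gamma_*$, there is $b\in(0,\gamma)$ with $b/m>\gamma-2$. Let $x$ range over a compact subset of $\Omega$. By~\eqref{eq:Green}, there is $R_1\ge R_0$ such that $G(x,y)\le Ch^*(y)$ for $|y|\ge R_1$. Note that $t^{-\alpha}R^{2-\gamma}=t^{-\beta\kappa}$. By~\eqref{eq:b}, the ball $B_{R_1}$ contributes $O(t^{-\alpha}R^{-b/m})=o(t^{-\beta\kappa})$ to $Gu(x,t)$. In the remaining integral we put $y=R\xi$, and obtain
\[
t^{\beta\kappa}Gu(x,t)=\int_{|\xi|\ge R_1/R}R^{N+\gamma-2}G(x,R\xi)\,t^\alpha u(R\xi,t)\,d\xi+o(1).
\]
By Lemma~\ref{lem:bounds}, the integrand is dominated by $C|\xi|^{2-N-\gamma+b/m}\mathbf1_{\{|\xi|\le C\}}$, which is integrable. By~\eqref{eq:Green} and Theorem~\ref{thm:outer}, the integral tends to $\kappa^{-1}\phi(x)\int D_Mh^*$, uniformly in $x$. We apply Lemma~\ref{lem:tauber} with $\mu=\beta\kappa$.
\end{proof}

\section{The critical aperture}\label{sect:critical}

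Let $\gamma=\gamma_*$, so that $\gamma-2=\gamma/m$ and $\beta\kappa=\sigma$. We put
\[
I=\int_\Sigma\psi^{1+\frac1m},\qquad c_*=\Big(\frac I{m\kappa}\Big)^\sigma,\qquad\ell=L-\log\rho,
\]
where $L$ is a large parameter. Our first task is to construct barriers for the equation $-\Delta y=\sigma y^{1/m}$. All constants below are independent of $L$.

\begin{lema}\label{lem:barriers}
Given $\ep\in(0,1/8)$, there is $\ell_0\ge1$ such that for all large $L$ there are a supersolution $y^+$ and a subsolution $y^-$ in $\Omega\cap\{\ell>\ell_0\}$ with
\[
1-2\ep\le\frac{y^-}{c_*^m\ell^{\sigma+1}\phi}\le1\le\frac{y^+}{c_*^m\ell^{\sigma+1}\phi}\le1+2\ep.
\]
\end{lema}
\begin{proof}
The function $\psi^{1/m}-I\psi$ is orthogonal to $\psi$. Hence there is a solution to
\[
-\Delta_\Sigma\zeta-\gamma(\gamma+N-2)\zeta=\sigma(\psi^{1/m}-I\psi)\quad\text{in }\Sigma,\qquad\zeta=0\quad\text{on }\partial\Sigma,
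\]
and $|\zeta|\le C\psi$. For $r>R_0$, $f=f(\ell)$ and $g=g(\omega)$ we have
\begin{equation}\label{eq:polar}
-\Delta(r^\gamma fg)=r^{\gamma-2}\Big((\kappa f'-f'')g-f\big(\Delta_\Sigma g+\gamma(\gamma+N-2)g\big)\Big).
\end{equation}
Let $k=r^\gamma(c_*^m\ell^{\sigma+1}\psi+c_*\ell^\sigma\zeta)$. Since $\kappa(\sigma+1)c_*^m=\sigma c_*I$, the terms in $\ell^\sigma\psi$ cancel, and
\[
-\Delta k=\sigma c_*\ell^\sigma h^{1/m}\big(1+O(1/\ell)\big)\quad\text{for }\ell\ge1.
\]

We adapt $k$ to $\Omega$ by setting $y_L=\chi k+c_*^mL^{\sigma+1}(\phi-\chi h)$. Then $\Delta y_L=\Delta\big(\chi(k-c_*^mL^{\sigma+1}h)\big)$. This equals $\Delta k$ outside $B_{2R_0}$, and is $O(L^\sigma)$ in bounded sets. Moreover,
\[
y_L-c_*^m\ell^{\sigma+1}\phi=c_*\chi\ell^\sigma r^\gamma\zeta+c_*^m(L^{\sigma+1}-\ell^{\sigma+1})(\phi-\chi h)=O(\ell^\sigma\phi)\quad\text{for }\ell\ge1,
\]
because $L\le\ell(1+\log\rho)$ and $|\phi-\chi h|\le C\rho^{-\kappa}\phi$. We define
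\[
y^\pm=(1\pm\ep)y_L\pm KL^\sigma G\mathbf1_{\Omega\cap B_{R_1}}.
\]
The last term is also $O(\ell^\sigma\phi)$, by Proposition~\ref{prop:cones}(b). Hence,
\begin{equation}\label{eq:y.pm}
y^\pm=(1\pm\ep)c_*^m\ell^{\sigma+1}\phi\,\big(1+O_{K,R_1}(1/\ell)\big).
\end{equation}
For $|x|\ge R_1\ge2R_0$ this yields
\[
\frac{-\Delta y^\pm}{\sigma(y^\pm)^{1/m}}=(1\pm\ep)^{1-\frac1m}\big(1+O(R_1^{-\kappa})+O_{K,R_1}(1/\ell)\big).
\]
We first fix $R_1$, so large that the first error is small compared with $\ep(1-1/m)$. In $\Omega\cap B_{R_1}$ we have $-\Delta y^+\ge(K-C)L^\sigma$ and $-\Delta y^-\le(C-K)L^\sigma$, while $\sigma(2c_*^m\ell^{\sigma+1}\phi)^{1/m}\le CL^\sigma$, with $C=C(R_1)$. We take $K=2C$. Finally we choose $\ell_0$ so large that the errors $O_{K,R_1}(1/\ell)$ are also small compared with $\ep(1-1/m)$.
\end{proof}

\noindent\textsc{Control from above. } Take $L=\log R+\ell_0$, so that $\{\ell>\ell_0\}=B_R$. By~\eqref{eq:Y.far}, $Y\le C\phi$ on $\Omega\cap\partial B_R$. Thus, enlarging $\ell_0$ if necessary, $Y\le y^+$ there. By~\eqref{eq:Y}, $Y\le Ct^\sigma\phi$ in $\Omega$. So~\eqref{eq:elliptic.comparison} applies, and gives $Y\le y^+$ in $\Omega\cap B_R$. On bounded sets this means that
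\begin{equation}\label{eq:above}
Y(x,t)\le(1+2\ep+o(1))\,c_*^m(\beta\log t)^{\sigma+1}\phi(x).
\end{equation}

\medskip

\noindent\textsc{Control from below. } In order to use Lemma~\ref{lem:dual.sub} we extend $y^-$ to a subsolution with bounded support. By~\eqref{eq:polar}, if $c_0>0$ is small, then
\[
k_0=c_0^m(\ell+\ell_1)_+^{\sigma+1}h
\]
is a subsolution for $r>R_0$, whatever the value of $\ell_1$. We also ask that $c_0^m\le c_*^m/4$. For any fixed $\ell_2$, the quotient $\phi/h$ tends to one in $\{\ell\le\ell_2\}$ as $L\to\infty$. Hence we may choose, independently of $L$, first $\ell_1>0$ such that $k_0\ge y^-$ for $\ell_0\le\ell\le\ell_0+1$, and then $\ell_2>\ell_0+2$ such that $k_0\le y^-$ for $\ell_2-1\le\ell\le\ell_2$. For large $L$ the function
\[
y=\begin{cases}y^-,&\ell\ge\ell_2,\\\max(y^-,k_0),&\ell_0\le\ell\le\ell_2,\\k_0,&\ell\le\ell_0,\end{cases}
\]
is then a subsolution in $\Omega$. It belongs to $H^1_0(\Omega)$ and has bounded support. By Proposition~\ref{prop:cones}(b),
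\[
y\le C(\ell+\ell_1)_+^{\sigma+1}\phi\le C\mathrm e^{\kappa\ell}\phi=C\mathrm e^{\kappa L}\rho^{-\kappa}\phi\le C\mathrm e^{\kappa L}Gu_0.
\]
Since $\kappa=\sigma/\beta$, Lemma~\ref{lem:dual.sub} applies with $t_0=C\mathrm e^{L/\beta}$, and gives $Y(t)\ge(1+t_0/t)^{-\sigma}y$. For a given large $t$ we choose $L=\beta\log(t/\log t)$, so that $t_0/t\to0$. On bounded sets we obtain
\begin{equation}\label{eq:below}
Y(x,t)\ge(1-2\ep-o(1))\,c_*^m(\beta\log t)^{\sigma+1}\phi(x).
\end{equation}

\begin{proof}[Proof of~\eqref{eq:critical}]
Since $\ep$ is arbitrary, \eqref{eq:above} and~\eqref{eq:below} show that the hypothesis of Lemma~\ref{lem:tauber} holds with $A(t)=\sigma^{-1}t^{-\sigma}c_*^m(\beta\log t)^{\sigma+1}$ and $\mu=\sigma$. Hence
\[
\Big(\frac t{\log t}\Big)^\sigma u(x,t)\to(c_*^{m-1}\beta)^\sigma\phi(x)^{\frac1m},\qquad c_*^{m-1}\beta=\frac I{m(m-1)\kappa^2}.
\]
This completes the proof of Theorem~\ref{thm:inner}.
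\end{proof}

\end{document}
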